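# The inverse eigenvalue problem for trees is universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a tree and a list of eigenvalue multiplicities can impose any semialgebraic condition over $\mathbb Q$ on the relative spacing of eigenvalues. In particular, the space of spectra with given multiplicities can have the homotopy type of any finite simplicial complex. We also show that three basic problems are complete for the existential theory of the reals: recognizing the ordered multiplicity lists, the unordered multiplicity lists, and the characteristic polynomials of symmetric matrices whose graph is a given tree.

## 1. Introduction

For a tree $T$, let $\mathcal S(T)$ be the set of real symmetric matrices whose nonzero off-diagonal entries occur exactly at the edges of $T$. The diagonal is unrestricted. The characteristic polynomials of these matrices are exactly the weighted matching polynomials of $T$, and complex Hermitian matrices give the same polynomials [KW, §2].

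The Parter–Wiener theorem, and the Gallai–Edmonds theorem of Ku and Wong [KW] that contains it, explain how one root acquires its multiplicity. The main problem of the subject concerns all roots at once: which spectra and which multiplicity lists occur in $\mathcal S(T)$? See the monograph [JS].

Write $C_q=\{\lambda\in\mathbb R^q:\lambda_1<\dots<\lambda_q\}$. For a list $\mathbf m=(m_1,\dots,m_q)$, let $\operatorname{Spec}(T,\mathbf m)$ be the set of $\lambda\in C_q$ such that $\prod_i(X-\lambda_i)^{m_i}$ is the characteristic polynomial of a matrix in $\mathcal S(T)$. Following [F+], the space $\operatorname{RS}(T,\mathbf m)$ of *relative spacings* is its quotient by translations and positive scalings.

### Previous results

- Every spectrum without repeated eigenvalues occurs [L]. The largest possible multiplicity is the path cover number [JL]. The number of distinct eigenvalues is at least the number of vertices on a longest path [LJ].
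- Johnson and Wakhare [JW] solved the problem for *linear* trees, whose vertices of degree at least three lie on one path. A combinatorial rule gives the lists, and $\operatorname{Spec}(T,\mathbf m)$ is either empty or all of $C_q$.
- Johnson, Mudrak and Saiago [JMS] generated all multiplicity lists for trees of diameter less than seven.
- Barioli and Fallat [BF] found a list that forces a linear equation among the eigenvalues.
- Fallat, Hall, Levene, Meyer, Nasserasr, Oblak and Šmigoc [F+] found the first nonlinear constraints. They showed that $\operatorname{RS}(T,\mathbf m)$ can be nonconvex and can be a single point.

To our knowledge, neither the range of possible constraints nor the complexity of the problem was known. We determine both.

### New results

A set is *$\mathbb Q$-semialgebraic* if it is defined by a finite Boolean combination of polynomial inequalities with rational coefficients. Call $S\subseteq C_n$ *admissible* if it is $\mathbb Q$-semialgebraic and invariant under translations and positive scalings. By the Tarski–Seidenberg theorem, every coordinate projection of $\operatorname{Spec}(T,\mathbf m)$ is admissible. Our first theorem is the converse.

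**Theorem A.** *Let $n\ge3$ and let $S\subseteq C_n$ be admissible. There are a tree $T$, a list $\mathbf m=(m_1,\dots,m_q)$, and a continuous map $\Phi:S\to C_{q-4}$ of the form $\Phi(\xi)=(\xi_1,\dots,\xi_n,\dots)$ such that*
$$\operatorname{Spec}(T,\mathbf m)=\{\lambda\in C_q:(\lambda_3,\dots,\lambda_{q-2})\in\Phi(S)\}.$$
*In particular, the possible values of $(\lambda_3,\dots,\lambda_{n+2})$ form exactly the set $S$. Moreover, $q$ equals the number of vertices on a longest path of $T$.*

**Corollary B.** *For every semialgebraic set $V$, some $\operatorname{RS}(T,\mathbf m)$ is homeomorphic to $V\times\mathbb R^4$. For every positive real algebraic number $\alpha$, some realizable pair $(T,\mathbf m)$ forces $\lambda_5-\lambda_4=\alpha(\lambda_4-\lambda_3)$.*

The class $\exists\mathbb R$ consists of the problems reducible in polynomial time to the solvability of polynomial equations and inequalities over $\mathbb R$. It contains NP.

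**Theorem C.** *Given a tree $T$ and one of the following objects, it is $\exists\mathbb R$-complete to decide whether some matrix in $\mathcal S(T)$ realizes it:*

1. *an ordered multiplicity list;*
2. *an unordered multiplicity list;*
3. *a characteristic polynomial in $\mathbb Q[X]$.*

*The third problem remains NP-hard when the eigenvalues are integers given in unary.*

Thus, unless $\mathrm{NP}=\exists\mathbb R$, the multiplicity lists of general trees have no characterization by efficiently checkable combinatorial certificates, such as the one for linear trees.

### Method

When the number of distinct eigenvalues meets the longest-path bound, each branch vertex of our trees must add the same large amount to the multiplicities of a fixed number of eigenvalues. We choose the degrees so that the multiplicity list reveals which vertex contributes to which eigenvalues. This lets us impose polynomial identities on chosen eigenvalues, and these identities perform arithmetic on the gaps between eigenvalues.

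Reduction to elementary arithmetic constraints follows the pattern of Mnëv's universality theorem [M]. Our addition identity is the constraint of [BF]. Nonlinear constraints arising from three-term recurrences first appeared in [F+].

## 2. Rooted trees

Root $T$ at $r$. The height $\operatorname{ht}(v)$ is the largest number of edges on a downward path from $v$. For $A\in\mathcal S(T)$, put $a_v=A_{vv}$, and put $b_c=A_{vc}^2$ when $c$ is a child of $v$. All choices of $a_v\in\mathbb R$ and $b_c>0$ occur. Define
$$f_v=X-a_v-\sum_{c\text{ child of }v}\frac{b_c}{f_c}.\tag{1}$$
Gaussian elimination from the leaves gives $\det(X-A)=\prod_v f_v$.

For a finite set $Y\subset\mathbb R$, write $\pi_Y=\prod_{y\in Y}(X-y)$. Write $Y\prec Z$ if $|Z|=|Y|+1$ and a point of $Y$ lies strictly between any two consecutive points of $Z$. A *positive fraction on $Y$* is a function $\sum_{y\in Y}\rho_y/(X-y)$ with all $\rho_y>0$. Partial fractions and sign changes give two standard facts.

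**(F1)** For $Y\neq\varnothing$, the positive fractions on $Y$ are exactly the functions $b\,\pi_{Y'}/\pi_Y$ with $b>0$ and $Y'\prec Y$.

**(F2)** The functions $X-a-G$, with $a\in\mathbb R$ and $G$ a positive fraction on $Y$, are exactly the functions $\pi_Z/\pi_Y$ with $Y\prec Z$.

Applying these alternately gives a third.

**(F3)** Every positive fraction on $Y\ne\varnothing$ equals $b/f_c$, where $b>0$ and $c$ is the top vertex of a suitably weighted path on $|Y|$ vertices.

Let $Z(v)$ and $P(v)$ be the sets of zeros and poles of $f_v$. By induction,
$$f_v=\frac{\pi_{Z(v)}}{\pi_{P(v)}},\qquad P(v)\prec Z(v),\qquad P(v)=\bigcup_{c\text{ child of }v}Z(c).\tag{2}$$
Let $n_v(\theta)$ count the children $c$ of $v$ with $\theta\in Z(c)$. Taking orders of vanishing in $\prod_v f_v$ gives
$$\operatorname{mult}_A(\theta)=\mathbf 1_{Z(r)}(\theta)+\sum_v\max\{n_v(\theta)-1,0\}.\tag{3}$$
This is a rooted form of the Gallai–Edmonds multiplicity count for a tree.

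Put $h=\operatorname{ht}(r)$. Call a vertex *deep* if it lies on a downward path of length $h$ from $r$.

**Lemma 1.** *Suppose $r$ has at least three deep children and $A$ has exactly $2h+1$ distinct eigenvalues. Then the set of eigenvalues is $Z(r)\cup P(r)$. For every deep vertex $c$ with parent $v$,*
$$Z(c)=P(v),\qquad |P(v)|=\operatorname{ht}(v).$$

*Proof.* By (2), $|Z|$ increases by at least one from a child $c$ to its parent $v$. It increases by exactly one only if $Z(c)=P(v)$. Hence $|Z(c)|\ge h$ for each deep child $c$ of $r$.

Let $c,c'$ be two deep children of $r$. By (2) and (3), $Z(r)$ and $Z(c)\cap Z(c')$ are disjoint sets of eigenvalues. Therefore
$$2h+1\ge |P(r)|+1+|Z(c)\cap Z(c')|\ge |Z(c)|+|Z(c')|+1\ge2h+1.$$
Equality holds throughout. In particular $|Z(c)|=h$, which proves the assertion for $v\ne r$.

Equality also shows that $Z(c)\cup Z(c')=P(r)$, and that $Z(c)\cap Z(c')$ is the set of eigenvalues outside $Z(r)$. So $\mathbf 1_{Z(c)}+\mathbf 1_{Z(c')}$ does not depend on the pair $c,c'$. As there are at least three deep children, their sets $Z(c)$ coincide, and they equal $P(r)$. ∎

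The next lemma is a version of Wendroff's theorem for nonconsecutive degrees; compare [CG].

**Lemma 2.** *Let $Y,Z\subset\mathbb R$ be finite, with $|Y|=h$ and $|Z|=n\ge1$. Suppose each component of $\mathbb R\setminus Z$ meets $Y$. Then there is a weighted path $w_1,\dots,w_h$, rooted at $w_h$, with $Z(w_n)=Z$ and $Z(w_h)=Y$.*

*Proof.* Choose $Y_0\subseteq Y$ with $Z\prec Y_0$. The weights
$$\mu(y)=\frac1{\pi_Z(y)\pi_{Y_0}'(y)}\qquad(y\in Y_0)$$
are positive. By Lagrange interpolation, $\sum_y\mu(y)\pi_Z(y)F(y)=0$ whenever $\deg F<n$.

For such $F$, evaluation at any point is a fixed linear combination of the evaluations on $Y_0$. We can therefore give each point of $Y\setminus Y_0$ a small positive weight and adjust the weights on $Y_0$ slightly, keeping both positivity and this identity.

Let $p_0,\dots,p_{h-1}$ be the monic orthogonal polynomials of the resulting measure on $Y$, and put $p_h=\pi_Y$. Then $p_n=\pi_Z$. These polynomials satisfy
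$$p_j=(X-a_j)p_{j-1}-b_jp_{j-2},\qquad p_{-1}=0,\quad b_j>0.$$
The path with these coefficients has $f_{w_j}=p_j/p_{j-1}$ in lowest terms. ∎

## 3. Imposing relations on eigenvalues

Fix an even integer $N$. From now on we index eigenvalues as $\lambda_{-2},\dots,\lambda_{N+2}$. For a set $I$ of indices, write $\lambda(I)=\{\lambda_i:i\in I\}$ and $Q_I=\pi_{\lambda(I)}$.

A *relation* is a tuple $(I,J;K_1,\dots,K_s)$ of subsets of $\{0,\dots,N\}$ such that

- $s\ge1$, $|J|\ge2$, and $K_i\prec J\prec I$ for every $i$;
- an odd integer lies strictly between any two consecutive elements of $I$.

The sequence $\lambda$ *satisfies* the relation if
$$Q_I=(X-a)Q_J-\sum_{i=1}^s b_iQ_{K_i}\quad\text{for some }a\in\mathbb R,\ b_1,\dots,b_s>0.\tag{4}$$
This property is invariant under invertible affine maps of the line. A family of relations has *load at most $D$* if each index belongs to at most $D$ of its sets, counted with repetition.

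**Lemma 3.** *For positive integers $\tau,n,D$, put $E=n\tau^{2D}+1$ and*
$$\omega_t=\sum_{j=0}^{2D}(tE)^j\qquad(1\le t\le\tau).$$
*Let $x,y\in\mathbb Z_{\ge0}^\tau$ each have coordinate sum at most $n$. If $|\operatorname{supp}y|\le D$ and $\sum_t x_t\omega_t=\sum_t y_t\omega_t$, then $\operatorname{supp}x\subseteq\operatorname{supp}y$.*

*Proof.* Comparing digits in base $E$ gives $\sum_t x_tt^j=\sum_t y_tt^j$ for $0\le j\le2D$. Hence $\sum_t x_tF(t)=0$ for $F(X)=\prod_{t\in\operatorname{supp}y}(X-t)^2$. This polynomial is positive outside $\operatorname{supp}y$. ∎

### The construction

Fix a nonempty finite family of relations of load at most $D$, and put $h=N/2+2$. There are $2h+1$ indices, of which $h$ are odd.

Attach to a root $r$ three pendant paths on $h$ vertices each, and one further branch for each relation. Let $d$ be the number of children of $r$. The branch for $(I,J;K_1,\dots,K_s)$, with $k=|J|$, is as follows.

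- A path descends from $r$ to a vertex $u$ of height $k+1$, labelled $I$. The spacing condition on $I$ ensures that $k+1<h$.
- Below $u$ hang some pendant paths on $k+1$ vertices and one child $v$ of height $k$, labelled $J$.
- Each child of $v$ is labelled by one of $K_1,\dots,K_s$, and each label is used. Below each such child hang pendant paths on $k-1$ vertices.

All leaves have depth $h$, so all vertices are deep.

Call the labelled vertices *markers*. The height of a marker equals the size of its label. Its *weight* is its number of children minus one. Its *type* is the position of its label in the list of all sets of all relations. The markers $u,v$ are *upper*, and the children of the vertices $v$ are *lower*.

It remains to choose the weights. Take an integer $M_1$ larger than $d$ and than every $s$. Apply Lemma 3 with $\tau$ the number of upper types and $n$ the number of upper markers. Give the upper marker of type $t$ the weight $M_1\omega_t$. This fixes the number of lower markers.

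Put $M_2=M_1(1+\sum_t\omega_t)$. Apply Lemma 3 to the lower types and markers, obtaining numbers $\omega'_t$. Give each lower marker of type $t$ the weight $M_2\omega'_t$.

This defines a tree $T$. For fixed $D$, it can be built in time polynomial in $N$, $M_1$ and the size of the family.

Set $\beta_i=1$ for even $i$ and $\beta_i=d-1$ for odd $i$, and define
$$m_i=\beta_i+\sum_{w:\ i\in\operatorname{label}(w)}\operatorname{weight}(w)\qquad(-2\le i\le N+2).\tag{5}$$
These numbers sum to $|V(T)|$, as one sees by partitioning $T$ into downward paths ending at leaves.

**Lemma 4.** *Let the $\lambda_i$ be distinct, in any order. For each marker $w$, let $P_w$ be a set of $\operatorname{ht}(w)$ of these numbers. Suppose that for every $i$,*
$$\sum_{w:\ \lambda_i\in P_w}\operatorname{weight}(w)=m_i-\beta_i.$$
*Then $P_w=\lambda(\operatorname{label}(w))$ for every $w$.*

*Proof.* Fix $i$ and compare with (5). Lower weights are multiples of $M_2$, while all upper weights together sum to less than $M_2$. So the upper and lower sums agree separately.

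Apply Lemma 3 to each sum. Here $x_t$ counts the markers of type $t$ with $\lambda_i\in P_w$, and $y_t$ counts those whose label contains $i$. It follows that $\lambda_i\in P_w$ implies $i\in\operatorname{label}(w)$. Thus $P_w\subseteq\lambda(\operatorname{label}(w))$, and these sets have the same size. ∎

**Proposition 5.**

(a) *If $\lambda_{-2}<\dots<\lambda_{N+2}$ satisfies all the relations, then $\lambda\in\operatorname{Spec}(T,\mathbf m)$.*

(b) *Suppose $A\in\mathcal S(T)$ has distinct eigenvalues $\lambda_i$ of multiplicities $m_i$, not necessarily listed in increasing order. Then $\lambda$ satisfies every relation, and $\lambda(K_i)\prec\lambda(J)\prec\lambda(I)$ in each relation.*

*Proof.* (b) By Lemma 1 and (3), the root contributes $1$ or $d-1$ to each multiplicity. A marker $w$ contributes its weight to each of the $\operatorname{ht}(w)$ points of $P(w)$, so these points are eigenvalues. No other vertex contributes.

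Reduction modulo $M_1$ shows that the root contributes $\beta_i$ to $\lambda_i$. Lemma 4 then gives $P(w)=\lambda(\operatorname{label}(w))$. By Lemma 1, in each branch we have $f_v=Q_I/Q_J$, and $f_c=Q_J/Q_{K_i}$ for every child $c$ labelled $K_i$. Equation (1) at $v$ is now (4), and (2) gives the interlacing.

(a) Let $Y$ be the set of eigenvalues of odd index. We weight each branch from below.

For a lower marker $c$ labelled $K_i$, use (F2) to write $Q_J/Q_{K_i}=X-a_c-G$. Divide $G$ equally among its pendant paths, using (F3). Then $f_c=Q_J/Q_{K_i}$.

Next, take $a_v=a$ from (4), and divide each coefficient $b_i$ of (4) equally among the children of $v$ labelled $K_i$. Then $f_v=Q_I/Q_J$.

Apply Lemma 2 to $Y$ and $Z=\lambda(I)$, and use $w_{k+2},\dots,w_h$ as the path from $u$ up to the child of $r$. We must reproduce $f_{w_{k+2}}=X-a_u-G$, where $G$ is now a positive fraction on $\lambda(I)$. For small $\varepsilon>0$, the function $G-\varepsilon/f_v$ is also a positive fraction on $\lambda(I)$. Set $b_v=\varepsilon$ and divide this remainder among the pendant paths at $u$. The top vertex of the branch then has zero set $Y$.

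Finally, write $\prod_{i\text{ even}}(X-\lambda_i)/\pi_Y=X-a_r-G$ by (F2). Attach the relation branches with small weights, and divide what remains of $G$ among the three pendant paths at $r$. Formula (3) gives exactly the multiplicities (5). ∎

## 4. Arithmetic with gaps

A *program* is a finite list of constraints on positive real variables $x_1,\dots,x_\nu$. Each constraint has one of the forms
$$x+y=z,\qquad y=x^2,\qquad \operatorname{sgn}(x-1)=\operatorname{sgn}(y-1),$$
where $x,y,z\in\{1,x_1,\dots,x_\nu\}$ and $\operatorname{sgn}0=0$.

**Proposition 6.** *From a program one can construct in polynomial time*

- *a word $W$ in the letters $1,x_1,\dots,x_\nu$, beginning with $1x_1\cdots x_\nu$;*
- *a family of relations of load at most $16$, with $N=2|W|$;*

*with the following property. A sequence $\lambda_0<\dots<\lambda_N$ with $\lambda_1-\lambda_0=1$ satisfies the relations if and only if its sequence of gaps $\lambda_i-\lambda_{i-1}$ is the word $WW$ evaluated at a solution of the program.*

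*Proof.* The word $W$ consists of $1x_1\cdots x_\nu$, then one block for each constraint, and then $1111$. Put $L=|W|\ge5$. In every relation below, consecutive elements of $I$ differ by at least three, so the spacing condition holds.

**A linear identity.** For indices $e_0<\dots<e_4$, consider the relation
$$(\{e_0,e_2,e_4\},\{e_1,e_3\};\{e_2\}).\tag{6}$$
Evaluating (4) at $\lambda_{e_2}$ forces $a=\lambda_{e_2}$. After cancelling this factor, (4) becomes
$$(X-\lambda_{e_0})(X-\lambda_{e_4})=(X-\lambda_{e_1})(X-\lambda_{e_3})-b_1.$$
This implies
$$\lambda_{e_1}-\lambda_{e_0}=\lambda_{e_4}-\lambda_{e_3}.\tag{7}$$
Conversely, for increasing $\lambda$, equation (7) gives the identity with $b_1=(\lambda_{e_1}-\lambda_{e_0})(\lambda_{e_4}-\lambda_{e_1})>0$.

**Copying.** For $j-i\ge5$, relation (6) on the indices
$$i-1,\quad i,\quad i+2,\quad j-1,\quad j$$
says that gaps $i$ and $j$ are equal. Impose it for each pair $(i,i+L)$ with $1\le i\le L$. Impose it also for $(i,i'+L)$ whenever $i'$ is the next position after $i$ in $W$ carrying the same letter.

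These relations say exactly that gaps with the same letter are equal. Their load is at most $12$. We may now identify each letter with its positive value.

To describe the blocks, write $\langle4+5x+y\rangle$ for a segment consisting of four letters $1$, five letters $x$ and one letter $y$, and similarly for other sums. A block is a concatenation of segments. Let $e_0<e_1<\cdots$ be the indices of their endpoints in the first copy of $W$.

**Addition.** Use the block $\langle x+y\rangle\langle2\rangle\langle2\rangle\langle z\rangle$ and relation (6). By (7), it holds exactly when $x+y=z$.

**Squaring.** Put $g=4+5x+y$. Use the block
$$\langle2g\rangle\langle g\rangle\langle x+y\rangle\langle4+4x\rangle\langle8+2x\rangle$$
and the relation $(I,J;K)=(\{e_0,e_2,e_5\},\{e_1,e_4\};\{e_3\})$. After translation, the six eigenvalues are
$$-2g,\quad0,\quad g,\quad g+x+y,\quad2g,\quad2g+8+2x.$$
Identity (4) holds exactly when $Q_I+bQ_K$ vanishes at $0$ and $2g$ for some $b>0$. Equivalently,
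$$\frac{2g^2(2g+8+2x)}{g+x+y}=\frac{4g^2(8+2x)}{4+4x}.$$
This is equivalent to $y=x^2$, because
$$(4+4x)(2g+8+2x)-2(8+2x)(g+x+y)=24(x^2-y).$$

**Signs.** Put $p=6+x+y$. Use the block
$$\langle p\rangle\langle1+y\rangle\langle2\rangle\langle1+x\rangle\langle2\rangle\langle2\rangle\langle2\rangle\langle x+y\rangle\langle2\rangle\langle p\rangle.$$
After translation, the eleven eigenvalues are
$$-2p,\ -p,\ -5-x,\ -3-x,\ -2,\ 0,\ 2,\ 4,\ 4+x+y,\ p,\ 2p.$$
Impose the relation
$$(\{e_0,e_4,e_6,e_{10}\},\{e_1,e_5,e_9\};\{e_4,e_6\},\{e_3,e_7\},\{e_2,e_8\}).$$
Here $Q_I=(X^2-4)(X^2-4p^2)$ and $Q_J=X(X^2-p^2)$. The coefficient of $X^3$ in (4) forces $a=0$, and
$$XQ_J-Q_I=(3p^2+4)(X^2-\kappa),\qquad \kappa=\frac{16p^2}{3p^2+4}\in\left(4,\tfrac{16}3\right).$$
So the relation holds exactly when $X^2-\kappa$ is a convex combination, with all coefficients positive, of
$$\begin{aligned}
Q_{K_1}&=X^2-4,\\
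Q_{K_2}&=X^2+(x-1)X-4(3+x),\\
Q_{K_3}&=X^2-(y-1)X-(5+x)(4+x+y).
\end{aligned}$$
The coefficient of $X$ then forces $\operatorname{sgn}(x-1)=\operatorname{sgn}(y-1)$.

Conversely, suppose the signs agree. Some convex combination of $Q_{K_2}$ and $Q_{K_3}$ with positive coefficients equals $X^2-\kappa'$, where $\kappa'>12$. Since $4<\kappa<\kappa'$, combining it with $Q_{K_1}$ gives $X^2-\kappa$.

Each index lies in at most two blocks, and in at most two sets of each block's relation. The total load is therefore at most $16$. ∎

## 5. Universality

**Lemma 7.** *For every $\mathbb Q$-semialgebraic set $U\subseteq(0,\infty)^k$, there is a program whose solution set is the graph of a continuous map on $U$.*

*Proof.* We build up the available constraints in four steps. In each step, every new variable is uniquely determined on the solution set and is a continuous function of the earlier variables. Below, $F$ and $G$ are integer polynomials in the existing variables. Write $F=F_+-F_-$, where $F_\pm$ have nonnegative coefficients.

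*Equations.* Sums and squares are available. The equation $x=y$ is expressed by $x+1=z$ and $y+1=z$. The product $w=xy$ is expressed by $w+w+x^2+y^2=(x+y)^2$. Hence $F=0$ can be imposed in the form $1+F_+=1+F_-$.

*Equality of signs.* Introduce $x=(1+F_+)/(1+F_-)$ by a polynomial equation, and define $y$ from $G$ in the same way. The sign constraint on $x,y$ then says $\operatorname{sgn}F=\operatorname{sgn}G$.

*Absolute values.* The constraints $(y-1)^2=F^2$ and $\operatorname{sgn}(y-1)=\operatorname{sgn}(F^2)$ define $y=1+|F|$.

*Excluding a sign pattern.* Suppose membership in $U$ is determined by the signs of $F_1,\dots,F_l$. By the previous step, we may treat the $2l$ nonnegative functions $|F_i|\pm F_i$ as polynomials in the variables. A sign pattern specifies which of these functions vanish and which are positive.

Let $\Sigma$ be the sum of those required to vanish, and $\Pi$ the product of those required to be positive. The pattern occurs exactly when $\Sigma=0$ and $\Pi>0$. So the constraint
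$$\operatorname{sgn}\Sigma=\operatorname{sgn}(\Sigma+\Pi)$$
excludes exactly this pattern. Exclude every pattern not allowed in $U$. ∎

**Proof of Theorem A.** Let
$$U=\{(\xi_3-\xi_2,\dots,\xi_n-\xi_{n-1}):\xi\in S,\ \xi_1=0,\ \xi_2=1\}.$$
Apply Lemma 7, listing the coordinates of $U$ first among the variables. Then apply Proposition 6 and the construction of Section 3.

By Proposition 5, an increasing sequence $\lambda_{-2},\dots,\lambda_{N+2}$ is realized exactly when the gaps of $\lambda_0,\dots,\lambda_N$, divided by the first gap, spell $WW$ at a solution of the program. This says that $(\lambda_0,\dots,\lambda_{n-1})\in S$ and that $\lambda_n,\dots,\lambda_N$ are specified continuous functions of this point. The four outer eigenvalues are subject only to the ordering.

Renumber the eigenvalues from $1$ to $q=N+5$. A longest path of $T$ has $2h+1=q$ vertices. ∎

**Proof of Corollary B.** Normalizing $\lambda_3=0$ and $\lambda_4=1$ identifies the space $\operatorname{RS}(T,\mathbf m)$ just constructed with $U\times(0,\infty)^4$. The last four coordinates are the outer gaps.

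By the triangulation theorem [BPR], every semialgebraic set is homeomorphic to a union of open simplices of a finite simplicial complex. Such a union can be placed in a positive orthant with rational vertices, and so can serve as $U$. For the second assertion, take $U=\{\alpha\}$. ∎

## 6. The complexity of multiplicity lists

All three problems of Theorem C belong to $\exists\mathbb R$. Quantify over $A\in\mathcal S(T)$, an orthogonal matrix $O$, and a diagonal matrix $\Lambda$ with $A=O\Lambda O^{\mathsf T}$. A multiplicity list imposes equalities and inequalities on the entries of $\Lambda$. A characteristic polynomial is checked using extra variables for the coefficients of the partial products $\prod_{i\le j}(X-\Lambda_{ii})$.

For hardness we use a theorem of Abrahamsen, Adamaszek and Miltzow [AAM]: it is $\exists\mathbb R$-complete to decide whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution with all variables in $[1/2,2]$.

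Using new variables, replace each $xy=1$ by
$$(x-y)^2=t,\qquad(x+y)^2=t+4,$$
and each condition $x\in[1/2,2]$ by
$$(4x-5)^2=t',\qquad e^2=9-t'.$$
Write each linear equation in the form $0^2=\ell'$. We obtain an equivalent system
$$\ell_j(\xi)^2=\ell'_j(\xi)\qquad(j=1,\dots,n),\qquad \xi\in\mathbb R^\nu,\tag{8}$$
where $\ell_j,\ell'_j$ are integer affine forms of bounded size. All its real solutions lie in $[-9,9]^\nu$. Also, the values of all these forms at any point determine that point.

**Proof of Theorem C(1) and C(2).** Shift the variables by $10$. The first step of Lemma 7 converts (8) into a program of linear size. Proposition 6 and Section 3 produce $(T,\mathbf m)$ in polynomial time. The ordered list $\mathbf m$ is realizable exactly when (8) is solvable. This proves (1).

For (2), suppose that $A$ realizes $\mathbf m$ as an unordered list. Label its eigenvalues so that $\lambda_i$ has multiplicity $m_i$. Proposition 5(b) applies. We show that $\lambda_0,\dots,\lambda_N$ is monotone.

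Consider the copying relation for $(i,j)$ with $j=i+L$. The derivation of (7) did not use the ordering, so gaps $i$ and $i+L$ are equal as signed numbers. Thus $\delta=\lambda_{i+L}-\lambda_i$ is independent of $i\in\{0,\dots,L\}$.

By the interlacing in Proposition 5(b), $\lambda_{i+2}$ lies between $\lambda_i$ and $\lambda_{j-1}$, and it is the only point of $\lambda(I)$ that does. Hence $\lambda_i$ and $\lambda_{j-1}$ lie on the same side of $\lambda_{i-1}$. So $\lambda_i-\lambda_{i-1}$ has the sign of $\lambda_{j-1}-\lambda_{i-1}=\delta$.

All gaps therefore have the same sign. After replacing $A$ by $-A$ if necessary, Proposition 6 yields a solution of the program. ∎

## 7. The complexity of prescribed spectra

When the spectrum is given, its gaps cannot serve as unknowns. We use residues instead.

A *fork* is a rooted tree on four vertices: its top vertex has one child, which has two leaves. A fork with top vertex $c$ *supplies* the fraction $b_c/f_c$ to its parent.

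**Lemma 8.** *Let $|Z|=3$. The positive fraction $\sum_{p\in Z}\rho_p/(X-p)$ can be supplied by a fork whose two leaves both have diagonal entry $\gamma$ if and only if*
$$\sum_{p\in Z}\frac{p-\gamma}{\rho_p\,\pi_Z'(p)^2}=0.\tag{9}$$

*Proof.* Such forks supply the same fractions as three-vertex paths with bottom diagonal entry $\gamma$. For such a path, $f_c=\pi_Z/F$, where $F$ is a monic quadratic and
$$\pi_Z=(X-a)F-b(X-\gamma),\qquad b>0.$$
For $p\in Z$ we get $\rho_p\pi_Z'(p)=b_cF(p)$ and $b(p-\gamma)=(p-a)F(p)$. The sum in (9) is therefore
$$\frac1{bb_c}\sum_{p\in Z}\frac{p-a}{\pi_Z'(p)}=0.$$
Conversely, by (F3) some three-vertex path supplies the given fraction. Its bottom diagonal entry satisfies (9), and (9) has exactly one solution $\gamma$. ∎

**Proof of Theorem C(3).** We reduce from (8).

*Step 1: residues.* Choose a simplex $\Delta\subset\mathbb R^\nu$ containing $[-9,9]^\nu$ in its interior, with integer vertices $\xi^1,\dots,\xi^s$ whose coordinates are $O(\nu)$. Choose positive integers $C$ and $B$ of polynomial size such that the affine forms
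$$\sigma_{3j-2}=C+\ell_j,\qquad \sigma_{3j-1}=4(2C+\ell_j),\qquad \sigma_{3j}=3(2C+3\ell_j+\ell'_j/C)$$
take values in $[1,B]$ on $\Delta$. Put
$$Z_j=\{3j-2,3j-1,3j\},\qquad\gamma_j=3j-\tfrac32,\qquad M=4B(3n)^5+1,$$
and let $\rho_p=M^{-j}\sigma_p$ for $p\in Z_j$. Then $0<\rho_p<1$ on $\Delta$.

For $Z=Z_j$ and $\gamma=\gamma_j$, equation (9) reads
$$\frac1{\rho_{3j-2}}=\frac4{\rho_{3j-1}}+\frac3{\rho_{3j}}.\tag{10}$$
For positive numbers, $1/x=1/y+1/z$ is equivalent to $(y-x)(z-x)=x^2$. So on $\Delta$, equation (10) is equivalent to $C^2+2C\ell_j+\ell'_j=(C+\ell_j)^2$. This is the $j$th equation of (8).

*Step 2: the instance.* For a positive integer $R$, define
$$H_\xi=\sum_{p=1}^{3n}\frac{\rho_p(\xi)}{X-p},\qquad G=\frac RX+\sum_{p=1}^{3n}\frac1{X-p},\qquad G_i=G-H_{\xi^i}.$$
Each $G_i$ is a positive fraction on $\{0,\dots,3n\}$.

Choose $R$ so that no two of the $G_i$ have a common zero. Such a zero must be one of the at most $3n$ zeros of the nonzero function $H_{\xi^i}-H_{\xi^{i'}}$, and each candidate excludes at most one value of $R$. So some $R\le3ns^2+1$ works, and it can be found by computing polynomial gcds.

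List the following numbers, without repetition, as $\lambda_0<\lambda_2<\dots<\lambda_N$:

- the integers $0,\dots,3n$ and the numbers $\gamma_j$;
- the zeros of $X-G$ and of all the $G_i$.

Fill the remaining indices from $-2$ to $N+2$ with rational numbers so that the sequence is increasing.

Let $I$, $J$ and $K_i$ index the zeros of $X-G$, the set $\{0,\dots,3n\}$, and the zeros of $G_i$, respectively. All these indices are even. By (F1) and (F2), $(I,J;K_1,\dots,K_s)$ is a relation, and its load is at most $3$.

Apply the construction of Section 3 to this one relation, taking in addition $M_1>d+2n$. Attach $n$ forks as further children of the marker $v$, and call the resulting tree $T'$. Put
$$\chi=\prod_{i=-2}^{N+2}(X-\lambda_i)^{m_i}\;\prod_{p=1}^{3n}(X-p)\;\prod_{j=1}^n(X-\gamma_j).$$

The numbers $\lambda_0,\lambda_2,\dots,\lambda_N$ are the roots of the squarefree part of an explicit rational polynomial. By (5), $\chi$ is a product of this squarefree part, rational linear factors, and powers of the rational polynomials $Q_I,Q_J,Q_{K_i}$. So $\chi\in\mathbb Q[X]$. Real root isolation takes polynomial time [BPR], so $T'$ and $\chi$ can be computed in polynomial time.

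*Step 3: a solution gives a matrix.* Write a solution of (8) as $\xi=\sum_i t_i\xi^i$, with all $t_i>0$ and $\sum_i t_i=1$. Then
$$G=\sum_i t_iG_i+H_\xi.$$
By (10) and Lemma 8, the $j$th fork can supply the part of $H_\xi$ with poles in $Z_j$, with both leaf entries equal to $\gamma_j$. The children labelled $K_i$ can together supply $t_iG_i$, which is a positive multiple of $Q_{K_i}/Q_J$.

Taking $a_v=0$ gives $f_v=X-G=Q_I/Q_J$. Complete the matrix as in Proposition 5(a). By (3), its characteristic polynomial is $\chi$.

*Step 4: a matrix gives a solution.* Suppose $A\in\mathcal S(T')$ has characteristic polynomial $\chi$. Since $\operatorname{ht}(v)=3n+1\ge4$, the forks change neither the height nor the set of deep vertices. So Lemma 1 applies, and the root contributes $\beta_i$ to the multiplicity of $\lambda_i$.

In (3), a fork with top vertex $c$ adds one at each point of $Z(c)\subseteq P(v)$. If its two leaves have the same diagonal entry, it also adds one at that entry. The total contribution of the forks to any eigenvalue is thus at most $2n$.

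Reduction modulo $M_1$ now shows that the forks contribute exactly one at each of
$$1,\dots,3n,\ \gamma_1,\dots,\gamma_n,$$
and nothing elsewhere. Lemma 4 applies to the remaining contributions. It gives $f_v=X-G$, and $f_c=Q_J/Q_{K_i}$ for each child $c$ labelled $K_i$.

No $\gamma_j$ belongs to $P(v)=\{0,\dots,3n\}$. Hence each $\gamma_j$ is the common leaf entry of exactly one fork. This accounts for all $n$ forks. Each therefore has a zero set of size three, and these triples partition $\{1,\dots,3n\}$.

Equation (1) at $v$ gives $G=\sum_i t_iG_i+H$, where all $t_i>0$ and $H$ is supplied by the forks. Comparing residues at $0$ gives $\sum_i t_i=1$. Hence $H=H_\xi$ for the point $\xi=\sum_i t_i\xi^i$ of $\Delta$. Each fork therefore satisfies (9) with the residues $\rho_p(\xi)$.

It remains to identify the triples. In any of these equations, a term with $p\in Z_j$ has absolute value between
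$$\frac{M^j}{2B(3n)^4}\quad\text{and}\quad3nM^j.$$
By the choice of $M$, two terms belonging to smaller values of $j$ cannot cancel it. So if $j$ is the largest index for which a triple meets $Z_j$, that triple contains at least two points of $Z_j$.

It follows that only one triple meets $Z_n$, and it equals $Z_n$. By downward induction, the triples are $Z_1,\dots,Z_n$.

Equation (9) requires $\min Z<\gamma<\max Z$. The fork with zero set $Z_j$ therefore has leaf entry $\gamma_j$. So (10) holds for every $j$, and $\xi$ solves (8). ∎

**Integer spectra.** We reduce from 3-PARTITION, which is NP-complete in unary [GJ]. The input consists of integers $z_1,\dots,z_{3n}\in(B/4,B/2)$ with sum $nB$. The question is whether they can be divided into $n$ groups of sum $B$.

Put $h=n+1$. Attach to a root one pendant path on $h$ vertices and $3n$ paths on $h-1$ vertices. Give the bottom vertex of the $j$th shorter path $z_j+1$ leaves. Prescribe the eigenvalues $0,1,\dots,2h$ with the following multiplicities:

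- $1$ at $0$ and at $2h$;
- $3n$ at each odd integer;
- $B+1$ at each of $2,4,\dots,2n$.

In any realization, Lemma 1 and (3) show that the root contributes $1$ at each even eigenvalue and $3n$ at each odd one. The $j$th group of leaves contributes $z_j$ to a single eigenvalue. This gives the required partition.

Conversely, a partition assigns to each $j$ a value $\theta_j\in\{2,4,\dots,2n\}$. Apply Lemma 2 with $Z=\{\theta_j\}$ and $Y=\{1,3,\dots,2h-1\}$. Replace the bottom vertex by $z_j+1$ copies, dividing its weight $b$ equally among them. Complete the matrix at the root as in Proposition 5(a). By (3), it has the prescribed spectrum. This finishes the proof of Theorem C. ∎

**Remark.** Our trees have unbounded diameter and degree, and the polynomial $\chi$ generally has irrational roots. We do not know whether $\exists\mathbb R$-hardness persists for bounded diameter, for bounded degree, or for integer spectra.
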